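\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGaL}{P\Gamma L}
\DeclareMathOperator{\GaL}{\Gamma L}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\Tr}{Tr}

\title[Locally triangular graphs and rectagraphs]{Edge-transitive locally triangular graphs\\ and locally 3-transitive rectagraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bamberg, Devillers, Fawcett and Praeger classified the locally triangular graphs that are locally rank 3, by way of the locally $4$-homogeneous rectagraphs with $a_2=0$ and $c_3=3$. We prove that a connected locally triangular graph is edge-transitive exactly when it is the halved coset graph of an even binary linear code with minimum distance at least $8$ and a $2$-homogeneous automorphism group. We also list the edge-transitive rectagraphs that are locally $3$-transitive, with no assumption on $a_2$ or $c_3$. The main step is to determine, for all $q$, the rectagraphs whose local action is that of $\PSL_2(q)$ on the projective line.
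\end{abstract}

\maketitle

\section{Introduction}

The \textit{triangular graph} $T_n$ is the line graph of $K_n$, and a graph is \textit{locally triangular} if each of its neighbourhoods induces a triangular graph. A \textit{rectagraph} is a connected triangle-free graph in which each $2$-arc extends to exactly one quadrangle. The connected locally triangular graphs are the halved graphs of the bipartite rectagraphs with $c_3=3$ \cite[Proposition 4.3.9]{BCN}. The standard examples of rectagraphs are the coset graphs $\Gamma(C)$ of binary linear codes $C$ with minimum distance at least $5$. In this paper we ask how much symmetry forces a rectagraph to come from a code.

\subsection*{Locally triangular graphs}
Bamberg, Devillers, Fawcett and Praeger \cite[Theorem 1.1]{BDFP} treated the connected locally triangular graphs whose vertex stabilisers are transitive of rank 3 on neighbourhoods. These come from the zero code, the repetition code and two Golay codes. Fawcett \cite{Faw} then described all connected locally triangular graphs in terms of $2$-groups of automorphisms of the $n$-cube $Q_n$, and showed that they need not come from codes. Locally rank 3 graphs are edge-transitive, and our first result needs only this weaker property.

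\begin{thm}\label{tri}
A connected locally triangular graph $\Gamma$ is edge-transitive if and only if it is the halved graph of $\Gamma(C)$, where $C$ is an even binary linear code with minimum distance at least $8$ and $\Aut(C)$ is $2$-homogeneous on the coordinates. In this case $\Gamma$ is arc-transitive, and $C$ is unique up to equivalence.
\end{thm}

There are many such codes, including Reed--Muller codes and extended BCH and quadratic residue codes. The minimal ones are described in \cite{HP,IP}.

Theorem \ref{tri} follows from a result that assumes symmetry at one vertex only. Twists, and the groups $K(\psi)$ built from them, are defined in \S\ref{cubes}.

\begin{thm}\label{hom}
Let $\Pi$ be a rectagraph covered by $Q_n$, where $n\geq 2$. There is a vertex $u$ such that $\Aut(\Pi)_u$ is $2$-homogeneous on $\Pi(u)$ if and only if one of the following holds.
\begin{itemize}
\item[(i)] $\Pi\simeq\Gamma(C)$, where $C$ has minimum distance at least $5$ and $\Aut(C)$ is $2$-homogeneous.
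\item[(ii)] $n=2^m\geq 16$ and $\Pi\simeq (Q_n)_{K(\psi)}$ for a twist $\psi$ with $d_{K(\psi)}\geq 5$.
\end{itemize}
In case (ii), $\Pi$ is neither vertex- nor edge-transitive. For every $n=4^e\geq 64$, case (ii) contains a bipartite graph with $c_3=3$.
\end{thm}

The last statement shows that, in Theorem \ref{tri}, it would not be enough to assume that one vertex stabiliser is transitive on its neighbourhood.

\subsection*{Rectagraphs}
Extending a theorem of Cameron \cite[Theorem 4.5]{Cam75}, the authors of \cite[Theorem 1.3]{BDFP} listed the rectagraphs with $a_2=0$ and $c_3=3$ in which some vertex stabiliser is $4$-homogeneous on the neighbourhood. We replace $4$-homogeneity by $3$-transitivity, and for edge-transitive graphs we remove the conditions on $a_2$ and $c_3$. The graphs below are described in \S\ref{graphs}.

\begin{thm}\label{three}
Let $\Pi$ be a rectagraph of valency $n\geq 4$ that is edge-transitive or has $a_2=0$ and $c_3=3$. There is a vertex $u$ such that $\Aut(\Pi)_u$ is $3$-transitive on $\Pi(u)$ if and only if $\Pi$ is one of the following.
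\begin{itemize}
\item[(i)] The $n$-cube, or the folded $n$-cube where $n\geq 5$.
\item[(ii)] The coset graph of a Reed--Muller code $\RM(r,m)$, where $1\leq r\leq m-3$.
\item[(iii)] The coset graph of one of seven Golay codes of length $22$, $23$ or $24$.
\item[(iv)] The incidence graph of the biplane on $7$ or $11$ points, the hexacode graph, or the Leonard graph.
\item[(v)] The Gewirtz graph, its bipartite double, or its universal cover.
\end{itemize}
\end{thm}

A $4$-homogeneous group of degree at least $8$ is $3$-transitive \cite{LW}. So Theorem \ref{three} contains \cite[Theorem 1.3]{BDFP} for $n\geq 8$. For these $n$ the additional graphs have no $4$-homogeneous stabiliser, so the list in that theorem remains correct when $a_2=0$ and $c_3=3$ are replaced by edge-transitivity.

The hardest case of Theorem \ref{three} is covered by the following.

\begin{thm}\label{psl}
Let $\Pi$ be a rectagraph of valency $q+1\geq 4$, and let $G\leq\Aut(\Pi)$. Suppose that, for every vertex $x$, the group $G_x$ acts on $\Pi(x)$ as a group between $\PSL_2(q)$ and $\PGaL_2(q)$ acts on the projective line. Then one of the following holds.
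\begin{itemize}
\item[(i)] $\Pi$ is the coset graph of a binary linear code.
\item[(ii)] $q\in\{3,4,5,11\}$ and $\Pi$ is the graph of valency $q+1$ in Theorem \ref{three} (iv).
\item[(iii)] $q=9$ and $\Pi$ is a cover of the Gewirtz graph of degree at most $4$.
\end{itemize}
\end{thm}

Bipartite locally $2$-transitive rectagraphs have been studied as flag-transitive $c.c^*$-geometries, and all of the exceptional graphs above are known from that work. Grams and Meixner \cite{GM} used coset enumeration for small valency, Baumeister \cite{Bau} treated almost simple stabilisers outside Lie rank one, and Baumeister and Pasechnik \cite{BP} determined the universal covers of the sporadic examples. Baumeister and Buekenhout \cite{BB} showed that a minimal unknown example with non-affine stabiliser has an almost simple group of Lie type. To our knowledge, the case of stabiliser $\PSL_2(q)$ had not been settled for general $q$.

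To prove Theorem \ref{psl}, we transport the projective line around a quadrangle. The result is multiplication by a scalar $\lambda$, and $\lambda=1$ exactly when $Q_n$ covers $\Pi$. If $\lambda\neq 1$, then each walk of length four in general position gives a subgroup of $\PGL_2(q)$ with a prescribed automorphism. For large $q$, Dickson's list of subgroups shows that not all of these automorphisms can exist.

\subsection*{Open problems}
We have not determined whether Theorem \ref{three} holds when $\Pi$ is neither edge-transitive nor satisfies $a_2=0$ and $c_3=3$. Nor do we have an analogue of Theorem \ref{psl} for the unitary, Suzuki and Ree groups.

\subsection*{Outline}
After some preliminaries in \S\ref{prelim}, we prove Theorem \ref{hom} in \S\ref{cubes} and Theorem \ref{tri} in \S\ref{loctri}. Curvature is introduced in \S\ref{curv}, and Theorems \ref{psl} and \ref{three} are proved in \S\ref{proj} and \S\ref{last}. The main results use the classification of the finite $2$-transitive groups.

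\section{Preliminaries}\label{prelim}

\subsection{Notation}
Graphs are finite and simple, and functions act on the left. We write $\Pi_i(u)$ for the set of vertices at distance $i$ from $u$, and $\Pi(u):=\Pi_1(u)$. For $v\in\Pi_i(u)$, let $c_i(u,v):=|\Pi_{i-1}(u)\cap\Pi(v)|$ and $a_i(u,v):=|\Pi_i(u)\cap\Pi(v)|$. We omit $u$ and $v$ when these numbers are constant. A rectagraph is regular, and if its valency is $n$, then it has at least $1+n+\binom n2$ vertices.

A \textit{covering} is a surjective graph homomorphism that is bijective on neighbourhoods. The \textit{universal cover} $\widetilde\Pi$ of a rectagraph $\Pi$ is the $1$-skeleton of the universal cover of the complex obtained by filling in the quadrangles. It is a bipartite rectagraph, and $\Pi$ is its quotient by the semiregular group of deck transformations. Automorphisms of $\Pi$ lift to automorphisms of $\widetilde\Pi$ normalising this group.

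\subsection{Quotients of the cube}
Let $E_n$ be the even weight subspace of $\F_2^n$, let $|x|$ be the weight of $x$, and let $\rho:\Aut(Q_n)=\F_2^n\rtimes S_n\to S_n$ be the projection. For $K\leq\Aut(Q_n)$, let $(Q_n)_K$ be the quotient by the orbits of $K$, and let
\[ d_K:=\min\{|x+kx| : x\in\F_2^n,\ 1\neq k\in K\}, \]
with $d_1:=\infty$. We call $K$ \textit{even} if it preserves $E_n$. If $K$ is a linear code $C\leq\F_2^n$, then $(Q_n)_K=\Gamma(C)$ and $d_K$ is the minimum distance of $C$.

The following collects \cite[Lemmas 3.1 and 3.5, Proposition 3.4]{BDFP} and \cite[Theorems 1.1, 1.2, 1.4 and 1.5]{Faw}, which build on \cite[\S4.3B]{BCN} and on work of Matsumoto \cite{Mat}. Here $N$ is the normaliser of $K$ in $\Aut(Q_n)$.

\begin{prop}\label{known}
\begin{itemize}
\item[(i)] The rectagraphs covered by $Q_n$ are the graphs $\Pi=(Q_n)_K$ with $d_K\geq 5$. The group $K$ is a semiregular $2$-group, unique up to conjugacy, and $\Aut(\Pi)=N/K$. The stabiliser of the image of $0$ acts on its neighbours as $N_0\leq S_n$ acts on the coordinates.
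\item[(ii)] The rectagraphs of valency $n$ with $a_2=0$ and $c_3=3$ are the graphs $(Q_n)_K$ with $d_K\geq 7$.
\item[(iii)] A connected locally triangular graph is locally $T_n$ for some $n$. Such graphs are the halved graphs of the $(Q_n)_K$ with $K$ even and $d_K\geq 7$, and $K$ is unique up to conjugacy. If $n\geq 5$, then the automorphism group is $N^+/K$, where $N^+$ is the stabiliser of $E_n$ in $N$.
\end{itemize}
\end{prop}

\subsection{Permutation groups}\label{groups}
A $3$-transitive group of degree $n\geq 4$ has one of the following types \cite[Tables 7.3 and 7.4]{Cam99}.
\begin{itemize}
\item[(a)] $S_n$ with $n\geq 5$, $A_n$ with $n\geq 6$, $M_{11}$ with $n=11$ or $12$, $M_{12}$, $M_{22}$, $M_{22}.2$, $M_{23}$ or $M_{24}$.
\item[(b)] A group between $\PSL_2(q)$ and $\PGaL_2(q)$, with $n=q+1$.
\item[(c)] $\AGL_m(2)$ with $m\geq 3$, or $2^4\rtimes A_7$.
\end{itemize}
The pointwise stabiliser of three points fixes no further point in type (a). In type (c), its fixed points form the affine plane spanned by the three points.

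\begin{lemma}\label{trans}
If $m\geq 4$, then every $2$-transitive subgroup $H$ of $\AGL_m(2)$ contains the translations.
\end{lemma}

\begin{proof}
Otherwise $H$ meets the translation group trivially, and so embeds in $\GL_m(2)$ as an irreducible group. Then $H$ has no non-trivial normal $2$-subgroup, so it is almost simple. By the classification of the $2$-transitive groups, its socle is $A_{2^m}$, or $\PSL_2(p)$ where $p=2^m-1$ is prime. The first is impossible since $\AGL_m(2)$ is not $4$-transitive. In the second case, a subgroup of order $p$ is a Singer subgroup of $\GL_m(2)$, so its normaliser induces at most $m$ automorphisms on it. But $\PSL_2(p)$ induces $2^{m-1}-1>m$ automorphisms.
\end{proof}

\subsection{Graphs of Theorem \ref{three}}\label{graphs}
The code $\RM(r,m)$ consists of the polynomial functions $\F_2^m\to\F_2$ of degree at most $r$. It has minimum distance $2^{m-r}$ and admits $\AGL_m(2)$.

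The seven Golay codes are obtained from the $[24,12,8]$ code. Besides this code, they are the $[23,12,7]$ code, its even subcode, the twice punctured $[22,12,6]$ code $B$, its dual $B^\perp<B$, and the $[22,11,7]$ and $[22,11,6]$ codes between $B^\perp$ and $B$. (Two of the three intermediate codes are equivalent.) Each admits the Mathieu group of its length.

The other graphs are given in Table \ref{sporadic}; see \cite{BCN}, and in particular \cite[\S11.4F]{BCN} for the Leonard graph. They are edge-transitive, and no power of $2$ occurs among their orders, so none is covered by a cube. The universal cover of the Gewirtz graph has $224$ vertices \cite{BP,GM}, but we will not use this fact.

\begin{table}[ht]
\centering
\begin{tabular}{lllll}
\hline
$q$ & Graph & Order & Automorphism group & Stabiliser\\
\hline
$3$ & $2$-$(7,4,2)$ biplane & $14$ & $\PGL_2(7)$ & $\PGL_2(3)$\\
$4$ & $2$-$(11,5,2)$ biplane & $22$ & $\PGL_2(11)$ & $\PGL_2(4)$\\
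$5$ & hexacode graph & $36$ & $3.A_6.2^2$ & $\PGL_2(5)$\\
$9$ & Gewirtz graph & $56$ & $\PSL_3(4).2^2$ & $\PGaL_2(9)$\\
$11$ & Leonard graph & $288$ & $M_{12}.2$ & $\PGL_2(11)$\\
\hline
\end{tabular}
\caption{Five rectagraphs of valency $q+1$}\label{sporadic}
\end{table}

\section{Rectagraphs covered by cubes}\label{cubes}

Let $V:=\F_2^m$ and $n:=2^m$, and regard $\F_2^n$ as the space of functions $V\to\F_2$. Let $T=\{T_v:v\in V\}$ be the translation group of $V$, acting on $\F_2^n$ by permuting coordinates, and put $\Delta_vx:=x+T_vx$. Write $\bar h$ for the linear part of $h\in\AGL(V)$.

A \textit{twist} consists of a $2$-transitive group $H$ with $T\leq H\leq\AGL(V)$, two $H$-submodules $C<D$ of $\F_2^n$, and an additive bijection $\psi:V\to D/C$ such that $h\psi(v)=\psi(\bar hv)$ for all $h\in H$ and $v\in V$. In particular, $T$ fixes each coset $\psi(v)$. Hence
\[ K(\psi):=\{x\mapsto c+T_vx \ :\ v\in V,\ c\in\psi(v)\} \]
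is a subgroup of $\Aut(Q_n)$ normalised by $H$.

The map $x\mapsto c+T_vx$ moves $x$ by $c+\Delta_vx$. For $v\neq 0$, the vector $\Delta_vx$ runs over all $T_v$-invariant functions as $x$ varies. Therefore $d_{K(\psi)}$ is the least of the minimum distance of $C$ and the numbers
\begin{equation}\label{disp}
\tfrac12|\Delta_vc|\qquad(0\neq v\in V,\ c\in\psi(v)).
\end{equation}

\begin{prop}\label{twist}
Let $K\leq\Aut(Q_n)$ have $d_K\geq 5$ and normaliser $N$, and suppose that $H:=N_0$ is $2$-homogeneous. If $K$ is not a code, then $n=2^m\geq 16$ and $K=K(\psi)$ for a twist $\psi$ with group $H$. Moreover, $E_n$ is not contained in an orbit of $N$.
\end{prop}

\begin{proof}
The group $\rho(N)$ contains $H$, so it is primitive, and $T:=\rho(K)$ is a non-trivial normal $2$-subgroup. Thus $T$ is elementary abelian and regular. We identify the coordinates with $V=\F_2^m$, so that $T$ is the translation group and $\rho(N)\leq\AGL(V)$. Now $(Q_n)_K$ has at most $2^n/n$ vertices, and this is less than $1+n+\binom n2$ for $n=2,4,8$. Hence $m\geq 4$. The group $H$ is $2$-homogeneous of even order, so it is $2$-transitive, and $T\leq H$ by Lemma \ref{trans}.

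Let $C:=K\cap\F_2^n$. For $x\in\F_2^n$ and $v\in V$, define
\[ \psi_x(v):=\{x+kx : k\in K,\ \rho(k)=T_v\}. \]
This is a coset of $C$, and $\psi_x(v)=\psi_0(v)+\Delta_vx$. If $g\in N$ and $h=\rho(g)$, then conjugation by $g$ gives
\begin{equation}\label{equi}
\psi_{gx}(\bar hv)=h\psi_x(v).
\end{equation}
Taking $g\in T$ and $x=0$, we see that $T$ fixes each coset $\psi_0(v)$. Hence $\psi:=\psi_0$ is additive. It is injective because $K$ is semiregular. So $\psi$ is a twist, with $D$ the union of the cosets $\psi(v)$, and $K=K(\psi)$.

Suppose that $E_n$ lies in an orbit of $N$. For $x\in E_n$, the group $\rho(N_x)$ is conjugate to $H$ in $\rho(N)$, so it contains $T$. By \eqref{equi}, $T$ fixes each $\psi_x(v)$. Therefore
\begin{equation}\label{second}
\Delta_v\Delta_wx\in C\qquad(x\in E_n,\ v,w\in V).
\end{equation}
Let $S:E_n\to V$ send a vector to the sum of the points in its support. The kernel of $S$ is $\RM(m-2,m)$, which is spanned by the vectors $\Delta_wx$ with $x\in E_n$. So $\psi_x$ depends only on $S(x)$, by \eqref{second}. If $S(x)=w\neq 0$, then $\psi_x=\psi_y$ where $y$ has support $\{0,w\}$. For $v\notin\{0,w\}$, the vector $\Delta_vy$ has weight $4$ and so is not in $C$. Thus $\psi_x\neq\psi_0$ whenever $S(x)\neq 0$.

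An element $g\in N^+$ with $\rho(g)=h$ acts on $E_n/\ker S\simeq V$ as the affine map $v\mapsto S(g0)+\bar hv$. The group of these maps is transitive, and it contains the linear parts of $H$, so it is $2$-transitive. By Lemma \ref{trans}, there exists $g\in N^+$ with $h\in T$ and $S(g0)\neq 0$. But then $\psi_{g0}(v)=h\psi_0(v)=\psi_0(v)$ for all $v$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hom}]
The equivalence follows from Propositions \ref{known} and \ref{twist}. If $\Pi$ is vertex- or edge-transitive, then the ends of the walks of even length from $u$ lie in one orbit, and so $E_n$ lies in an orbit of $N$. Hence this does not happen in case (ii).

For the examples, let $e\geq 3$, $V:=\F_{2^e}^2$ and $m:=2e$, and fix $\omega\in\F_{2^e}\setminus\F_2$. With $\Tr$ the absolute trace, put
\[ Q(v):=\Tr(v_1v_2),\qquad b_v(w):=\Tr(v_1w_2+v_2w_1). \]
Let $H:=T\rtimes\mathrm{SL}_2(2^e)$, $C:=\RM(2,m)$ and $\psi(v):=b_{\omega v}Q+C$. The group $\mathrm{SL}_2(2^e)$ preserves the form $b$, so it fixes $Q$ modulo linear functions. Also $T$ acts trivially on $\RM(3,m)/C$. Hence $\psi$ is additive and $H$-equivariant. Since $b_{\omega v}(v)=0$, every $c\in\psi(v)$ satisfies
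\[ \Delta_vc\equiv b_{\omega v}b_v \pmod{\RM(1,m)}. \]
For $v\neq 0$, the linear functions $b_{\omega v}$ and $b_v$ are independent, so $\Delta_vc$ has degree exactly $2$. Thus $\psi$ is injective and $|\Delta_vc|\geq 2^{m-2}$. By \eqref{disp}, $d_{K(\psi)}\geq 2^{m-3}\geq 8$. Finally, $K(\psi)$ is even because $\RM(3,m)\leq E_n$.
\end{proof}

We now specialise to $3$-transitive groups. Write $\mathbf 1$ for the all-one vector.

\begin{prop}\label{codes}
Let $\Pi$ be a rectagraph covered by $Q_n$, where $n\geq 4$. If $H:=\Aut(\Pi)_u$ is $3$-transitive on $\Pi(u)$, then $\Pi$ is one of the graphs in Theorem \ref{three} (i)--(iii).
\end{prop}

\begin{proof}
Suppose first that $H$ has type (c). The modules $\RM(r,m)/\RM(r-1,m)$ are the exterior powers of the dual of $V$, and they are irreducible for $H$. A submodule whose largest degree is $r$ therefore maps onto this quotient. If $r>0$, then applying some $\Delta_v$ gives an element of degree $r-1$. By induction, the non-zero submodules of $\F_2^n$ are the Reed--Muller codes.

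For a twist with $d_{K(\psi)}\geq 5$, the quotient $D/C$ is irreducible of dimension $m$ and $C\neq\RM(m-2,m)$, so $D/C=\RM(1,m)/\RM(0,m)$. Then $\psi$ gives a non-degenerate invariant bilinear form on $V$. This is impossible, since the linear parts of $H$ are $2$-transitive on the non-zero vectors. Hence $\Pi$ is in (i) or (ii).

In the other cases, Proposition \ref{twist} shows that $\Pi=\Gamma(C)$ for an $H$-submodule $C$ of minimum distance at least $5$. We may assume that $C\not\leq\langle\mathbf 1\rangle$, so that $n\geq 5$. By \cite{Mor}, the only submodules are $0$, $\langle\mathbf 1\rangle$, $E_n$ and $\F_2^n$ unless $H$ is $M_{22}$, $M_{22}.2$, $M_{23}$ or $M_{24}$. For $M_{23}$ and $M_{24}$, the other submodules of minimum distance at least $5$ are the three Golay codes of these lengths \cite[proof of Theorem 1.3]{BDFP}.

It remains to consider submodules for $M_{22}$ (cf.\ \cite{IP}). This group acts trivially on $B/B^\perp$. It acts irreducibly on $B^\perp$ and on its dual $\F_2^{22}/B$, since $2$ has order $10$ modulo $11$. So a submodule of $B$ either contains $B^\perp$ or lies in $\langle\mathbf 1\rangle$. If $C\leq B$, then we are done, so suppose that $C+B=\F_2^{22}$. If $B^\perp\leq C$, then $C^\perp\leq\langle\mathbf 1\rangle$, which is impossible. Hence $C\cap B\leq\langle\mathbf 1\rangle$. Choose $x\in C$ congruent modulo $B$ to the first basis vector $e_1$. The stabiliser $\PSL_3(4)$ of the first coordinate fixes $x$ modulo $\mathbf 1$, and it is perfect, so it fixes $x$. Thus $x$ is $e_1$ or $e_1+\mathbf 1$, and $C$ contains a word of weight $2$, a contradiction.
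\end{proof}

\section{Locally triangular graphs}\label{loctri}

\begin{proof}[Proof of Theorem \ref{tri}]
If $C$ is as stated, then the halved graph of $\Gamma(C)$ is locally triangular, and $(E_n/C)\rtimes\Aut(C)$ is transitive on its arcs. Uniqueness follows from Proposition \ref{known} (iii).

Conversely, let $\Gamma$ be edge-transitive and locally $T_n$. If $n\leq 4$, then $\Gamma$ is the halved $n$-cube and we take $C=0$. So let $n\geq 5$, and let $K$ be as in Proposition \ref{known} (iii), chosen so that the vertices of $\Gamma$ are the orbits of $K$ on $E_n$. Since $\Gamma$ is not bipartite, it is vertex-transitive, and so $N^+$ is transitive on $E_n$. The neighbours of the image of $0$ correspond to the $2$-subsets of coordinates. On these, $H:=N_0$ has either one orbit or two orbits of the same size.

In the first case, $K$ is a code by Proposition \ref{twist}. In the second case, $H$ is transitive on the coordinates. Indeed, otherwise it would have at least three orbits on $2$-subsets, or two orbits of the different sizes $n-1$ and $\binom{n-1}2$. Each orbit on $2$-subsets is thus a regular graph of valency $(n-1)/2$, so $n$ is odd. The $2$-group $\rho(K)$ is normalised by $H$, so its orbits have a common length dividing $n$. Hence $\rho(K)=1$, and again $K$ is a code.

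Thus $K$ is an even code $C$ of minimum distance at least $8$. Every edge of $\Gamma$ is reversed by a translation, so $\Gamma$ is arc-transitive and $H=\Aut(C)$ is $2$-homogeneous.
\end{proof}

\section{Curvature}\label{curv}

Let $\Pi$ be a rectagraph of valency $n$. For each edge $xy$, define $P_{xy}:\Pi(x)\to\Pi(y)$ by sending $y$ to $x$, and any other $z$ to the common neighbour of $y$ and $z$ different from $x$. This is a bijection with inverse $P_{yx}$, and it commutes with the automorphisms fixing $x$ and $y$. In particular, $\Aut(\Pi)_x$ is faithful on $\Pi(x)$. We study the effect of these maps around a quadrangle. This is a reformulation of the Hussain chains of a semibiplane, and our notation resembles that of Curtis's symmetric generation \cite{Cur}.

Fix a set $\Omega$ of size $n$. A \textit{frame} at $x$ is a bijection $f:\Omega\to\Pi(x)$. For $h\in\Sym(\Omega)$ and $a\in\Omega$, define
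\[ fh:=f\circ h,\qquad ft_a:=P_{x,f(a)}\circ f. \]
These operators on frames are written on the right, and they satisfy
\begin{equation}\label{rel}
t_a^2=1,\qquad ht_a=t_{h(a)}h.
\end{equation}
Once $f$ is chosen, words in $\Omega$ correspond to walks from $x$: the word $ab\cdots$ visits the vertices of the frames $f,ft_a,ft_at_b,\ldots$ in turn.

For $a\neq b$, the frames $ft_at_b$ and $ft_bt_a$ are at the same vertex and agree on $a$ and $b$. So there is a permutation $R_f(a,b)$ of $\Omega$, fixing $a$ and $b$, such that
\[ ft_at_b=ft_bt_aR_f(a,b). \]
We call it the \textit{curvature}. From \eqref{rel} we obtain
\begin{equation}\label{curvrel}
R_{ft_a}(a,b)=R_f(a,b)^{-1},\qquad R_{fh}(a,b)=h^{-1}R_f(h(a),h(b))h.
\end{equation}
If $g\in\Aut(\Pi)_x$ and $g\circ f=fh$, then $R_{fh}=R_f$, and so
\begin{equation}\label{inv}
R_f(h(a),h(b))=hR_f(a,b)h^{-1}.
\end{equation}

We say that $\Pi$ is \textit{flat} if the curvature is always trivial. In this case the $t_a$ are commuting involutions. Sending $y\in\F_2^\Omega$ to the vertex of $f\prod_a t_a^{y_a}$ then defines a covering $Q_n\to\Pi$ (cf.\ \cite[Proposition 4.3.6]{BCN}).

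The next lemma follows the arguments of \cite{Bau,Cam75} in spirit, and we include a proof for completeness.

\begin{lemma}\label{flat}
Let $\Pi$ be edge-transitive. If some vertex stabiliser has type (a), or all vertex stabilisers have type (c), then $\Pi$ is flat.
\end{lemma}

\begin{proof}
Let $f$ be a frame at $x$, and let $H\leq\Sym(\Omega)$ correspond to $\Aut(\Pi)_x$. By \eqref{inv}, $R:=R_f(a,b)$ centralises $H_{a,b}$. So for $c\neq a,b$, the point $R(c)$ is fixed by $H_{a,b,c}$. In type (a), this gives $R=1$. Every edge meets the orbit of $x$, so $\Pi$ is flat by \eqref{curvrel}.

In type (c), each neighbourhood is an affine space whose planes are the fixed point sets of the stabilisers of three points. So $P_{xy}$ sends planes through $y$ to planes through $x$, and is therefore an affine isomorphism. Hence $R$ is affine. Now $R(c)\in\{c,a+b+c\}$, and $H_{a,b}$ is transitive on the choices for $c$. If $R\neq 1$, then $R$ agrees with a non-trivial translation on $n-2>n/2$ points, and so equals it. But $R$ fixes $a$.
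\end{proof}

\section{Local action on a projective line}\label{proj}

In this section, $\Pi$ and $G$ satisfy the hypotheses of Theorem \ref{psl}, and $\Omega:=\F_q\cup\{\infty\}$. Let $S_x$ be the normal subgroup $\PSL_2(q)$ of $G_x$. A frame $f$ at $x$ is \textit{projective} if $f^{-1}S_xf=\PSL_2(q)$. Two projective frames at the same vertex differ by an element of $\PGaL_2(q)$.

\subsection{The parameter $\lambda$}

\begin{lemma}\label{frames}
If $f$ is projective, then so is $ft_a$.
\end{lemma}

\begin{proof}
All frames are projective when $q=3$, so let $q\geq 4$. By \eqref{rel}, we may assume that $a=\infty$. Let $f$ be a frame at $x$, and let $x,y,x',y'$ be the quadrangle with $y=f(\infty)$ and $y'=f(0)$. Choose a projective frame $f'$ at $y$ with $f'(\infty)=x$ and $f'(0)=x'$. We must show that $g:=f'^{-1}\circ(ft_\infty)$, which fixes $\infty$ and $0$, is semilinear.

The group $G_{x,y}$ corresponds under $f$ and $f'$ to two subgroups of $\mathrm{A\Gamma L}_1(q)$, and $g$ conjugates one to the other. Both contain the translations and $L:=\{z\mapsto\alpha^2z:\alpha\neq0\}$. Since the squares span $\F_q$ additively, the translations form the unique minimal normal subgroup of each. So $g$ is additive. It suffices to show that $g$ normalises $L$, for then it normalises the field spanned by $L$.

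If an element of $\GaL_1(q)$ induces a field automorphism of order $e>1$, where $q=q_0^e$, then its order is at most $e(q_0-1)$. This is less than $|L|$ unless $q=9$. So for $q\neq 9$, the cyclic group $gLg^{-1}$ consists of scalars and equals $L$.

Suppose that $q=9$ and $gLg^{-1}\neq L$. The pointwise stabiliser of the quadrangle embeds in the semidihedral group $\GaL_1(9)$, and it has exactly three cyclic subgroups of order $4$. One lies in $S_x$ and a different one lies in $S_y$. The element $z\mapsto 1/z$ of $S_x$ preserves the quadrangle, normalises the subgroup lying in $S_x$, and interchanges the other two. The same holds at $y$. So the setwise stabiliser of the quadrangle induces $S_3$ on these three subgroups. This is impossible, as it is a $2$-group.
\end{proof}

Let $f$ be projective. By Lemma \ref{frames} and \eqref{inv}, $R_f(\infty,0)$ is an element of $\GaL_1(q)$ commuting with multiplication by squares. So it is $z\mapsto\lambda z$ for some $\lambda\in\F_q^*$, which we call the \textit{parameter} of $f$. For $h\in\PGL_2(q)$ with $h(\infty)=a$ and $h(0)=b$, let
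\[ R_{ab}:=h\circ(z\mapsto\lambda z)\circ h^{-1}. \]
This does not depend on the choice of $h$, and $R_{ba}=R_{ab}^{-1}$. By \eqref{inv}, $R_f(a,b)=R_{ab}$. By \eqref{curvrel}, $fh$ has parameter $\lambda$ and $ft_a$ has parameter $\lambda^{-1}$. Applying a field automorphism to $f$ replaces $\lambda$ by a conjugate.

If $\lambda=1$, then $\Pi$ is flat. We assume from now on that $\lambda\neq 1$, and put $\mu:=1-\lambda$.

We compute in the group of permutations of the projective frames with parameter $\lambda$ that is generated by $\PGL_2(q)$ and the products $t_at_b$. Note that $\PGL_2(q)$ acts faithfully. Besides \eqref{rel}, we have the following rule.
\begin{equation}\label{rule}
\parbox{0.85\textwidth}{In a product, $t_at_b$ may be replaced by $t_bt_aR_{ab}$ if it is preceded by an even number of $t$'s, and by $t_bt_aR_{ab}^{-1}$ if it is preceded by an odd number.}
\end{equation}

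For $g\in\PGL_2(q)$, let $\tau(g):=\mathrm{tr}(g)^2/\det(g)$. If $g\neq 1$, then its order depends only on $\tau(g)$, and we denote it by $o(\tau(g))$. Explicitly, $o(2+\zeta+\zeta^{-1})$ is the multiplicative order of $\zeta$ if $\zeta\neq 1$, and is the characteristic if $\zeta=1$.

\begin{lemma}\label{len3}
Let $U:=t_\infty t_0t_1$, $\eta(z):=\lambda/(1-z)$ and $\eta'(z):=(1-\mu z)/(1-z)$. Then $\eta U=U\eta'$. In particular, $o(\lambda^{-1})=o(\lambda)$.
\end{lemma}

\begin{proof}
We have $U=t_0t_\infty t_\lambda R_{\infty 0}$ and $\eta U=t_0t_\lambda t_\infty\eta=t_0t_\infty t_\lambda R_{\infty\lambda}\eta$. Also $R_{\infty0}^{-1}R_{\infty\lambda}\eta=\eta'$. So $\eta$ and $\eta'$ have the same order. Finally, $\tau(\eta)=\lambda^{-1}$ and $\tau(\eta')=\lambda$.
\end{proof}

\subsection{Walks of length four}
Let $\xi=(a,b,c,d)$ consist of four distinct points. Let $\kappa(\xi)$ be the involution in $\PGL_2(q)$ with $a\leftrightarrow b$ and $c\leftrightarrow d$, and let $\theta(\xi)$ be the one with $a\leftrightarrow d$ and $b\leftrightarrow c$. These commute. Define
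\begin{gather*}
\sigma(\xi):=R_{ab}\kappa(\xi),\qquad \Theta(\xi):=t_at_bt_ct_d\,\theta(\xi),\\
\alpha\xi:=(b,a,R_{ab}(c),R_{ab}(d)),\qquad \beta\xi:=(a,c,b,R_{bc}^{-1}(d)).
\end{gather*}
The element $\sigma(\xi)$ interchanges $a$ and $b$, so it is an involution.

\begin{lemma}\label{theta}
The element $\Theta(\xi)$ commutes with $\sigma(\xi)$, and $\Theta(\alpha\xi)=\Theta(\xi)\sigma(\xi)$. If the entries of $\beta\xi$ are distinct, then $\Theta(\beta\xi)=\Theta(\xi)$.
\end{lemma}

\begin{proof}
Write $W:=t_at_bt_ct_d$ and $R:=R_{ab}$, and omit the argument $\xi$. Then
\[ \sigma W=t_bt_at_{R(d)}t_{R(c)}R\kappa=t_bt_aRt_dt_c\kappa=t_at_bt_dt_c\kappa=WR_{dc}\kappa=W\theta\sigma\theta, \]
so $\sigma$ commutes with $W\theta$. Next, $W=t_bt_at_{R(c)}t_{R(d)}R$ and $\sigma=\kappa R^{-1}$, while $R\theta\kappa R^{-1}=\theta(\alpha\xi)$. This gives the second statement. Lastly, $W=t_at_ct_bt_{d'}R_{bc}^{-1}$ where $d':=R_{bc}^{-1}(d)$. The element $R_{bc}^{-1}\theta$ interchanges $b$ and $c$ and sends $a$ to $d'$, so it is $\theta(\beta\xi)$.
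\end{proof}

Call $d\in\F_q$ \textit{admissible} if $d\notin\{0,1,\mu,\mu^{-1}\}$. For $\xi=(\infty,0,1,d)$, this says precisely that each of $\xi$, $\beta\xi$ and $\beta\alpha\xi$ has distinct entries. For admissible $d$, let
\[ \sigma_-:=\sigma(\beta\xi),\qquad\sigma_0:=\sigma(\xi),\qquad\sigma_+:=\sigma(\beta\alpha\xi),\qquad M:=\langle\sigma_-,\sigma_0,\sigma_+\rangle. \]
By Lemma \ref{theta}, $\Theta(\xi)$ commutes with $\sigma_-$ and $\sigma_0$, and $\Theta(\xi)\sigma_0$ commutes with $\sigma_+$. Conjugating by $\Theta(\xi)$ gives our key restriction.

\begin{prop}\label{key}
For every admissible $d$, the group $M\leq\PGL_2(q)$ has an automorphism $\varphi$ that fixes $\sigma_-$ and $\sigma_0$ and sends $\sigma_+$ to $\sigma_0\sigma_+\sigma_0$.
\end{prop}

We now make this explicit. We have $\beta\xi=(\infty,1,0,\lambda d/(1-\mu d))$, and $\alpha\xi$ is the image of $(\infty,0,1,1/d)$ under $z\mapsto\lambda/z$. With $\nu:=1-2\lambda$, it follows that $\sigma_-$, $\sigma_0$ and $\sigma_+$ are represented by
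\[
\begin{pmatrix}\mu d-1&\mu-\nu d\\ \mu d-1&1-\mu d\end{pmatrix},\qquad
\begin{pmatrix}0&\lambda d\\1&0\end{pmatrix},\qquad
\begin{pmatrix}\lambda(\mu-d)&-\lambda^2(\mu-d)\\ \nu-\mu d&-\lambda(\mu-d)\end{pmatrix}.
\]
Put $s:=(d-1)^2/d$ and $w:=\mu s-\lambda^2=(\mu d-1)(d-\mu)/d$. Both are non-zero. Multiplying matrices, we find that
\begin{align*}
X&:=\tau(\sigma_-\sigma_0)=\frac{\mu^2(\lambda d^2-d+1)^2}{\lambda^2d(d-1)(\mu d-1)},&
Y&:=\tau(\sigma_0\sigma_+)=\frac{\mu^2(d^2-d+\lambda)^2}{\lambda^2d(d-1)(d-\mu)},\\
Z&:=\tau(\sigma_-\sigma_+)=\frac{\mu^2((\lambda^2-4\lambda+1)s-\lambda^2\mu)^2}{\lambda^4sw},&
Z'&:=\tau(\varphi(\sigma_-\sigma_+))=\frac{\mu^2s(\mu s-2\lambda)^2}{\lambda^2w}.
\end{align*}
Moreover,
\begin{equation}\label{factor}
XY=\frac{\mu^4p_1^2}{\lambda^4sw},\qquad Z'-Z=\frac{\mu^3p_1p_2}{\lambda^4sw},\qquad \tau(\sigma_-\sigma_0\sigma_+)=-\frac{p_3^2}{\lambda^3w},
\end{equation}
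where
\begin{align*}
p_1&:=\lambda s^2+(3\lambda-1)s+\lambda^2,\\
p_2&:=\lambda\mu s^2+(1-4\lambda-\lambda^2)s-\lambda^2\mu,\\
p_3&:=\mu(2\lambda-1)s-\lambda^2(1+\lambda).
\end{align*}
The trace of a triple product is a non-zero alternating form on the $3$-dimensional space of traceless matrices. So our three matrices are linearly dependent if and only if $p_3=0$.

\begin{lemma}\label{dickson}
Let $d$ be admissible, and suppose that $p_1p_2p_3\neq 0$. Then either $M\simeq A_5$ and $X=1$, or $q$ is a square and $X\in\F_{\sqrt q}$.
\end{lemma}

\begin{proof}
By \eqref{factor}, the three matrices are independent, $XY\neq 0$ and $Z\neq Z'$. Consider the projective line over the algebraic closure. The traceless matrices with a given eigenvector span a $2$-dimensional space, so $M$ fixes no point. Suppose that $M$ preserves a pair of points. In a suitable basis each generator is diagonal or antidiagonal, and by independence one is diagonal. This one is central in $M$, so $\sigma_0$ commutes with $\sigma_-$ or $\sigma_+$. Then $XY=0$, a contradiction.

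By Dickson's theorem \cite[II.8.27]{Hup}, $M$ is isomorphic to $A_4$, $S_4$ or $A_5$, or is conjugate to $\PSL_2(q_0)$ or $\PGL_2(q_0)$ for a subfield $\F_{q_0}$ of $\F_q$ with $q_0\geq 4$. It is not $A_4$, being generated by involutions. Since $Z\neq Z'$, the automorphism $\varphi$ is not inner, so $M$ is not $S_4$. Note that $\varphi^2=1$. If $M\simeq A_5$, then the fixed points of $\varphi$ form a group $S_3$. Hence $\sigma_-\sigma_0$ has order $3$, and $X=1$. In the remaining cases, $\varphi$ is induced by an element of $\PGaL_2(q_0)$. The associated field automorphism sends $Z$ to $Z'$, so it has order $2$, and it fixes $X$.
\end{proof}

\begin{prop}\label{params}
The pair $(q,\lambda)$ is $(3,-1)$, $(5,-1)$, $(9,-1)$, $(11,5^{\pm1})$, or $(4,\lambda)$ with $\lambda$ of order $3$.
\end{prop}

\begin{proof}
The polynomial $p_3$ vanishes identically only when the characteristic is $3$ and $\lambda=-1$. Consider this case first, and suppose that $q\geq 27$. Then $q-1$ has a prime divisor $\ell\geq 5$. The matrix of $\sigma_+$ is a linear combination of the other two, so $\sigma_-\sigma_0$ and $\sigma_0\sigma_+$ commute. The first is fixed by $\varphi$ and the second is inverted. The Sylow $\ell$-subgroups of $\PGL_2(q)$ are cyclic, so one of these two elements has order prime to $\ell$. Here $X=2+\zeta_1+\zeta_1^{-1}$ and $Y=2+\zeta_2+\zeta_2^{-1}$, where
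\[ \zeta_1=\frac{1+d}{d(1-d)},\qquad \zeta_2=\frac{d(d+1)}{d-1}. \]
So for each of the $q-3$ admissible $d$, one of $\zeta_1$ and $\zeta_2$ lies in a fixed subgroup of $\F_q^*$ of index at least $5$. Each $\zeta_i$ takes any value at most twice. Hence $q-3\leq 4(q-1)/5$, a contradiction.

In all other cases, $p_1p_2p_3=0$ for at most $10$ values of $d$, and $X$ takes any value at most $4$ times. There are at least $q-4$ admissible $d$. If $q$ is not a square, then Lemma \ref{dickson} gives $q-4\leq 14$, and $q-4\leq 10$ unless $5$ divides $|\PGL_2(q)|$. If $q$ is a square, then $q-4\leq 10+4\sqrt q$. Therefore
\[ q\in\{3,4,5,7,8,9,11,13,16,25\}. \]

There is nothing to prove for $q\leq 4$. For the other values we apply the condition $o(\lambda)=o(\lambda^{-1})$ of Lemma \ref{len3}, working up to inversion and field automorphisms. For prime $q$, the orders $o(1),o(2),\ldots,o(q-1)$ are as follows.
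\[
\begin{array}{ll}
q=5:\ \ 3,4,6,5; & q=11:\ \ 3,4,6,11,5,10,12,12,5,10;\\
q=7:\ \ 3,4,6,7,8,8;\qquad & q=13:\ \ 3,4,6,13,14,12,14,14,7,7,12,7.
\end{array}
\]
Apart from $\lambda=-1$, this leaves $\lambda=5,7$ for $q=11$ and $\lambda=5,6$ for $q=13$. For $q=9$ and $i^2=-1$, we have $o(\pm i)=5$, $o(-1\pm i)=8$ and $o(1\pm i)=10$, which leaves $\lambda=-1$ and $\lambda=i$.

For even $q$, the order $o(\lambda)$ divides $q-1$ if and only if $\Tr(\lambda^{-1})=0$. So $\Tr(\lambda)=\Tr(\lambda^{-1})$. This excludes $q=8$, and for $q=16$ it forces $\lambda$ to have order $3$ or $5$. For $q=25$ and $\lambda\neq-1$, the order $o(\lambda)$ divides $24$ if and only if $\lambda(\lambda+1)$ is a square, and $o(\lambda^{-1})$ divides $24$ if and only if $\lambda+1$ is a square. So $\lambda$ is a square. As $o(2)\neq o(3)$, the element $\lambda$ has order $2$, $3$, $6$ or $12$.

Table \ref{small} lists each remaining pair that is not in the statement, together with a value of $s$ for which $o(Z)\neq o(Z')$. This contradicts Proposition \ref{key}. The value $s=-4$ arises from $d=-1$. The other four values arise, in the order listed, from an element $d$ of order $5$, $3$, $6$ and $4$.
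\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{llllll}
\hline
$q$ & $\lambda$ & $s$ & $Z$ & $Z'$ & $o(Z),\,o(Z')$\\
\hline
$7$ & $-1$ & $-4$ & $2$ & $1$ & $4,\,3$\\
$9$ & $\lambda^2+1=0$ & $-4$ & $2$ & $-\lambda$ & $4,\,5$\\
$11$ & $-1$ & $-4$ & $3$ & $9$ & $6,\,5$\\
$11$ & $7$ & $-4$ & $9$ & $3$ & $5,\,6$\\
$13$ & $-1$ & $-4$ & $0$ & $12$ & $2,\,7$\\
$13$ & $5$ & $-4$ & $9$ & $4$ & $7,\,13$\\
$13$ & $6$ & $-4$ & $12$ & $1$ & $7,\,3$\\
$16$ & order $3$ & $\lambda^2$ & $\lambda^2$ & $1$ & $5,\,3$\\
$16$ & order $5$ & $1$ & $1+\lambda^3$ & $\lambda^4$ & $15,\,17$\\
$25$ & $-1$ & $-1$ & $2$ & $0$ & $4,\,2$\\
$25$ & $\lambda^2+\lambda+1=0$ & $3$ & $1-\lambda$ & $2\lambda-2$ & $24,\,8$\\
$25$ & $\lambda^2-\lambda+1=0$ & $-4$ & $2$ & $\lambda^2$ & $4,\,12$\\
$25$ & $\lambda^2+2\lambda-1=0$ & $-4$ & $\lambda^5$ & $2$ & $13,\,4$\\
\hline
\end{tabular}
\caption{Excluded pairs $(q,\lambda)$}\label{small}
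\end{table}

\subsection{Identifying the graphs}

\begin{lemma}\label{size}
The graph $\widetilde\Pi$ is determined by $q$. For $q=3,4,5,9,11$, it has at most $14$, $22$, $36$, $257$, $472$ vertices respectively.
\end{lemma}

\begin{proof}
By Proposition \ref{params}, we may fix a projective frame with parameter $\lambda$ depending only on $q$; we take $\lambda=5$ if $q=11$. Two walks from the vertex $u$ of this frame are homotopic precisely when their words are related by \eqref{rel} and \eqref{rule}. These relations depend only on $q$ and $\lambda$, which proves the first statement.

Replace $\Pi$ by $\widetilde\Pi$, which is bipartite. Let $k_i:=|\Pi_i(u)|$, and let $\gamma_i$ be the least value of $c_i(u,z)$. Then $k_2=\binom n2$ and $\gamma_2=2$, and counting edges gives
\begin{equation}\label{count}
k_{i+1}\leq k_i(n-\gamma_i)/\gamma_{i+1}.
\end{equation}
Also $\gamma_{i+1}\geq\gamma_i+1$. Indeed, if $y\in\Pi_i(u)$ and $z\in\Pi_{i+1}(u)$ are adjacent, then $P_{yz}$ maps $\Pi(y)\cap\Pi_{i-1}(u)$ into $\Pi_i(u)\setminus\{y\}$.

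The number $c_i(u,z)$ counts the first letters of the geodesic words from $z$ to $u$. By \eqref{rule}, any letter of a word can be moved to the left without changing that letter. So the letters of a geodesic word are distinct, and each is the first letter of a geodesic word with the same ends. We may choose the frame at $z$ so that a given geodesic word begins with $\infty,0,1$. By Lemma \ref{len3}, the first letters then include the orbit $O$ of $\infty$ under $\langle\eta\rangle$. Thus $\gamma_3\geq o(\lambda)$, which is $4,5,5,4,5$ in the five cases.

We claim that $\gamma_4\geq 7$ if $q=9$ or $11$. A geodesic word $\xi=(\infty,0,1,d)$ has $d$ admissible. Using $\alpha\xi$ and $\beta\xi$, we see that the first letters include $O$ and
\[ d,\qquad\lambda d,\qquad\lambda d/(1-\mu d). \]
If $q=9$, then $O=\F_3\cup\{\infty\}$, and these three points are distinct and lie outside $O$. If $q=11$, then $O=\{\infty,0,1,5,7\}$. For $d=2,3,4,6,10$, the first two points lie outside $O$. For $d=5$ the three points are $5,3,8$, and for $d=9$ they are $9,1,3$. This proves the claim.

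By \eqref{count}, the order of $\Pi$ is at most $1+4+6+3$, $1+5+10+6$ and $1+6+15+12+2$ in the first three cases. In the last two it is at most $1+10+45+90+77+28+6$ and $1+12+66+132+132+82+36+10+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{psl}]
The graph $\Pi$ is edge-transitive. If it is flat, then (i) holds by Theorem \ref{hom}. Otherwise $q\in\{3,4,5,9,11\}$ by Proposition \ref{params}. Let $\Sigma$ be the graph of valency $q+1$ in Table \ref{sporadic}. It satisfies the hypotheses of the theorem and is not flat, so $\widetilde\Pi\simeq\widetilde\Sigma$ by Lemma \ref{size}. Write $\Pi=\widetilde\Sigma/K$ and $\Sigma=\widetilde\Sigma/J$, where $K$ and $J$ are the groups of deck transformations. By Lemma \ref{size}, $J=1$ if $q\neq 9$, and $|J|\leq 4$ if $q=9$.

If $q\leq 5$, then half the order of $\Sigma$ is less than $1+n+\binom n2$, so $K=1$.

Let $q=9$ or $11$. We claim that every automorphism of $\widetilde\Sigma$ is a lift from $\Sigma$, so that
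\begin{equation}\label{aut}
J\unlhd\Aut(\widetilde\Sigma)\quad\text{and}\quad\Aut(\widetilde\Sigma)/J=\Aut(\Sigma).
\end{equation}
This is trivial for $q=11$. For $q=9$, the lifts form an arc-transitive group with vertex stabiliser $\PGaL_2(9)$. A larger stabiliser would have type (a), contrary to Lemma \ref{flat}. This proves the claim.

The socles of the vertex stabilisers in $\Aut(\widetilde\Sigma)$ generate a normal subgroup. This subgroup normalises $K$, since the socles are lifts of the groups $S_x$. Hence $KJ/J$ is normalised by the socle $\PSL_3(4)$ or $M_{12}$ of the almost simple group $\Aut(\Sigma)$. As $K$ is semiregular, $KJ/J$ is too small to contain this socle. Thus $K\leq J$, and (ii) or (iii) holds.
\end{proof}

\section{Locally 3-transitive rectagraphs}\label{last}

\begin{proof}[Proof of Theorem \ref{three}]
The listed graphs are edge-transitive and have $3$-transitive stabilisers, by \S\ref{graphs} and the lifting of automorphisms.

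Conversely, let $G:=\Aut(\Pi)$, and suppose that $G_u$ is $3$-transitive on $\Pi(u)$. If $\Pi$ is covered by $Q_n$, then Proposition \ref{codes} applies. By Proposition \ref{known} (ii), we may therefore assume that $\Pi$ is edge-transitive and not flat.

Let $v\in\Pi(u)$. Either $v$ is in the orbit of $u$, or the two orbits are the parts of a bipartition. In both cases $G_v$ is transitive on $\Pi(v)$. Using $P_{uv}$, we see that $G_{u,v}$ is $2$-transitive on $\Pi(v)\setminus\{u\}$. So every vertex stabiliser is $3$-transitive. By Lemma \ref{flat}, none has type (a), and not all have type (c). The group $G_{u,v}$ is soluble in type (b) and insoluble in type (c), so all have type (b). By Theorem \ref{psl}, either (iv) holds or $q=9$.

In the latter case $\Pi=\widetilde\Sigma/K$, where $\Sigma$ is the Gewirtz graph, $K\leq J$ and $|J|\leq 4$. If $K$ is $1$ or $J$, then (v) holds. Otherwise $\Pi$ is a double cover of $\Sigma$, and by \eqref{aut}, the automorphisms of $\Pi$ project to $\Sigma$. Let $\bar u$ be the image of $u$. Since $\Sigma$ has diameter $2$ and no triangles, the fundamental group of the graph $\Sigma$ is generated by the quadrangles and pentagons through $\bar u$. The quadrangles lift to closed walks in $\Pi$. A pentagon at $\bar u$ is determined up to homotopy by its first three edges, which form a word with three distinct letters, and $G_u$ is transitive on such words. So either all of these pentagons lift to closed walks or none does. As $\Pi$ is connected, none does. Hence $\Pi$ is the bipartite double of $\Sigma$.
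\end{proof}

\end{document}
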